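\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title{Bounded gaps between Goldbach primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost every even integer $N$ has two representations $N=p+q=p'+q'$ as a sum of two primes with $0<p'-p\le 10^{126}$. More generally, for each $m$ and almost every even $N$, some interval of bounded length contains $m$ consecutive primes whose complements $N-p$ are again consecutive primes. We also obtain bounded gaps between prime tuples for almost all admissible shifts.
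\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{P}=\{p_1<p_2<\cdots\}$ for the primes. The Goldbach primes of an even integer $N$ are the elements of $\mathbb{P}(N)=\mathbb{P}\cap(N-\mathbb{P})$. The circle method gives
\[ |\mathbb{P}(N)|=(1+o(1))\,\mathfrak{S}(N)\frac{N}{(\ln N)^2} \]
for almost all even $N$, with $\mathfrak{S}(N)$ the usual singular series. The average gap in $\mathbb{P}(N)$ is therefore $\mathfrak{S}(N)^{-1}(\ln N)^2$.

Earlier results on small gaps in $\mathbb{P}(N)$ assert that, for each $\varepsilon>0$ and almost all even $N$,
\begin{equation}\label{Xi}
\min_{\substack{p,p'\in\mathbb{P}(N)\\ N^{1-\varepsilon}<p<p'}}(p'-p)\le(\Xi+\varepsilon)\,\mathfrak{S}(N)^{-1}(\ln N)^2 .
\end{equation}
The value $\Xi=1$ comes from the pigeonhole principle. By the Bombieri--Davenport method, unpublished work of Mikawa and Nakamura gives $\Xi=5/6$, and work of Tsuda gives $\Xi=0.8201\ldots$; see the account in \cite[Section 1]{Ak}.

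Akeno \cite{Ak} reached $\Xi=0.7654\ldots$, which is the best value known to us. That paper poses the problem of proving \eqref{Xi} with $\Xi=0$ and, beyond this, of replacing its right-hand side by a constant. The Hardy--Littlewood conjecture predicts the constant $6$. It is also shown in \cite{Ak} that a direct use of the Maynard--Tao sieve \cite{May} does not improve \eqref{Xi}, although it gives bounded gaps in the larger set of primes $p$ for which $N-p$ is within $56250000$ of a prime.

Matom\"aki and Shao \cite{MS} solved the ternary Goldbach equation in primes that each belong to a bounded cluster of primes. Bienvenu, Shao and Ter\"av\"ainen \cite{BST} treated general linear systems of finite complexity. These results do not match the shapes of the clusters around the different variables. A gap $h$ in $\mathbb{P}(N)$, on the other hand, needs the same difference $h$ at $p$ and at $N-p$.

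Our first result solves Akeno's problem in its stronger form.

\begin{thm}\label{T1}
Let $A>0$. Apart from $O(X(\ln X)^{-A})$ exceptions, every even $N\le X$ admits $p,p'\in\mathbb{P}(N)\cap(N/3,2N/3)$ with
\[ 0<p'-p\le 10^{126}. \]
\end{thm}

The number $10^{126}$ uses a computer-certified bound of Roeling \cite{Ro} for Maynard's variational constant. With the older bounds of \cite{Poly} in its place, the same proof gives $10^{3330}$.

One can find any fixed number of Goldbach primes close together, and they can be taken consecutive on both sides.

\begin{thm}\label{T2}
For each $m\ge2$ there is a constant $H$ with the following property. Let $A>0$. Apart from $O(X(\ln X)^{-A})$ exceptions, every even $N\le X$ admits indices $a,b$ such that
\[ N=p_a+p_b=p_{a+1}+p_{b-1}=\cdots=p_{a+m-1}+p_{b-m+1}, \]
where all these primes lie in $(N/3,2N/3)$ and $p_{a+m-1}-p_a\le H$.
\end{thm}

The method also applies to prime tuples of any length. As usual, a finite set of integers is admissible if it misses a residue class modulo every prime.

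\begin{thm}\label{T3}
For each $m\ge2$ and $r\ge1$ there is a constant $H$ with the following property. Let $A>0$, and let $\cI\subset[-X,X]$ be an interval of length at least $X/10$. Consider the $t\in\Z^r\cap[-X,X]^r$ for which $\{0,t_1,\ldots,t_r\}$ is admissible. Apart from $O(X^r(\ln X)^{-A})$ exceptions, each such $t$ admits $n\in\cI$ such that $[n,n+H]$ contains $m$ integers $x$ with
\[ |x|,\ |x+t_1|,\ \ldots,\ |x+t_r|\in\mathbb{P}. \]
For $r=1$ one may take $H=\exp(O(e^{5m}))$.
\end{thm}

For $r=1$, positive shifts give generalized twin primes, and $t_1=-N$ gives Goldbach primes.

The three theorems above are unconditional. Their exceptional sets become much smaller under the quasi-Riemann hypothesis:
\begin{equation}\label{Z}
\text{for some $\theta_0<1$, no Dirichlet $L$-function has a zero of real part $>\theta_0$.}
\end{equation}
The recent preprint \cite{OAI} gives \eqref{Z} with $\theta_0=7/8$. We keep \eqref{Z} as an explicit hypothesis, since nothing else here depends on it.

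\begin{thm}\label{T4}
Assume \eqref{Z}. Then the factor $(\ln X)^{-A}$ in Theorems \ref{T1}, \ref{T2} and \ref{T3} can be replaced by $X^{-\delta}$, where $\delta>0$ depends at most on $m$, $r$ and $\theta_0$.
\end{thm}

The main idea is to sieve the two sides one after the other, letting the second tuple depend on the primes found in the first. We first find a large set $J$ of shifts such that $N-n-h$ is prime for all $h\in J$. Keeping this event as a weight, we then apply the Maynard--Tao sieve to $n+J$. We know almost nothing about the first event. However, for almost all $N$ a mean square bound for it is enough, provided that the second sieve is close to a simple model at every frequency. The minor arcs of this approximation are treated in Section \ref{Sexp}, and the iteration is carried out in Section \ref{Spat}. In Section \ref{Sapp} we deduce the theorems, using Ramsey's theorem for Theorems \ref{T1} and \ref{T2}.

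The splitting into a pre-sieve and a main sieve, and the use of the pre-sieve as a non-negative model, follow Grimmelt and Ter\"av\"ainen \cite{GT}. They treated primes $p$ with $p+2$ almost prime, and noted in \cite[Section 2.1]{GT} that it was unclear how to adapt their strategy to bounded gaps.

\subsection{Notation}

Throughout, $X$ is sufficiently large, $e(x)=e^{2\pi ix}$, $\|x\|=\min_{n\in\Z}|x-n|$, and $n\sim N$ means $N<n\le2N$. We put $\vartheta(n)=\ln|n|$ if $|n|\in\mathbb{P}$, and $\vartheta(n)=0$ otherwise. The notation $Y\lesssim Z$ stands for $Y\ll Z(\ln X)^{O(1)}$. Implied constants may depend on fixed parameters, but the exponent hidden in $\lesssim$ never depends on $A$ or on the parameter $Q$ below.

\section{Exponential sum estimate}\label{Sexp}

Our sieve weights belong to the following class.

\begin{dfn}
Let $S$ be a set of $O(1)$ integers. For squarefree $d$, let $\mathcal{R}(d)$ be the set of $l\bmod d$ with $d\mid\prod_{h\in S}(l+h)$. A \emph{divisor sum of level $D$} is a real function on $\Z$ of the form
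\[ \Phi(n)=\sum_{d\in\mathcal{D}}\sum_{l\in\mathcal{R}(d)}c(d,l)\1_{n\equiv l\bmod d},\qquad c(d,l)\ll\tau(d)^{O(1)}, \]
where $\mathcal{D}$ is a set of squarefree integers in $[1,D]$, called the \emph{moduli} of $\Phi$.
\end{dfn}

We have $|\mathcal{R}(d)|\le\tau(d)^{O(1)}$, and all estimates will be uniform in the elements of $S$. Translates and reflections of $\Phi$ are divisor sums with the same moduli. A product of two divisor sums is a divisor sum, whose moduli are the least common multiples of those of the factors. Applying this to $\Phi^2$ gives
\begin{equation}\label{L2}
\sum_{|n|\le3X}\Phi(n)^2\lesssim X\qquad\text{if $\Phi$ has level $X^{1/2}$.}
\end{equation}

For the rest of this section we fix $\varepsilon\in(0,1/100)$ and suppose that
\begin{equation}\label{minor}
2\le Q\le X^{\varepsilon},\qquad|\alpha-a/q|\le q^{-2},\qquad(a,q)=1,\qquad Q\le q\le X/Q.
\end{equation}

\begin{thm}\label{Exp}
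Let $\Phi$ be a divisor sum of level $X^{1/2}$, and let $\cJ\subset[-3X,3X]$ be an interval. Then
\begin{equation}\label{exp1}
\sum_{n\in\cJ}\Phi(n)e(\alpha n)\lesssim XQ^{-1/2}.
\end{equation}
If every modulus of $\Phi$ is a product of two integers not exceeding $X^{1/5-\varepsilon}$, then also
\begin{equation}\label{exp2}
\sum_{n\in\cJ}\vartheta(n)\Phi(n)e(\alpha n)\lesssim XQ^{-1/48}.
\end{equation}
\end{thm}

The proof follows the treatment of factorable weights by Mikawa \cite{Mi} and Matom\"aki \cite{Mat}. It needs two lemmas, the second of which is a version of a lemma of Mikawa.

\begin{lem}\label{lin}
For fixed $C\ge0$ and $J\ll X$,
\[ \sum_{j\le J}\tau(j)^C\min\Big(\frac Xj,\frac1{\|\alpha j\|}\Big)\lesssim X\Big(\frac1Q+\frac JX\Big)^{1/2}. \]
\end{lem}

\begin{proof}
Without the divisor function, the sum is $\lesssim X/q+J+q$ by \cite[Lemma 2.2]{Va}. Now use the Cauchy--Schwarz inequality and $\sum_{j\le J}\tau(j)^{2C}X/j\lesssim X$.
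\end{proof}

\begin{lem}\label{quad}
For fixed $C\ge0$ and $D,J\ge1/2$ with $D^2J\ll X/Q$,
\[ T_C:=D\sum_{d\sim D}\sum_{j\le J}\tau(dj)^C\min\Big(\frac X{d^2j},\frac1{\|\alpha d^2j\|}\Big)\lesssim XQ^{-1/24}. \]
\end{lem}

\begin{proof}
Taking $d^2j$ as a new variable in Lemma \ref{lin} gives $T_C\lesssim DXQ^{-1/2}$. This suffices if $D\le Q^{1/3}$, so let $D>Q^{1/3}$. We have $T_C^2\le T_0T_{2C}$, and trivially $T_{2C}\lesssim X$. It is thus enough to show that $T_0\lesssim XQ^{-1/12}$.

Restrict to a dyadic range $j\sim J'$ and put $Y=1+X/(D^2J')\ll X/(D^2J')$. For an integer $Z\ge1$, the Fej\'er kernel $\sum_{|h|<Z}(1-|h|/Z)e(hx)$ is non-negative, and it is $\gg Z$ when $\|x\|\le1/(2Z)$. Hence $\min(Y,1/\|x\|)$ is at most a constant times the sum of these kernels over the powers of two $Z\le Y$. Separating $h=0$ and writing $v=|h|j$, we find
\[ T_0\lesssim D^2J+D\sum_{v\ll X/D^2}\tau(v)\Big|\sum_{d\sim D}e(\alpha vd^2)\Big|. \]
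By Cauchy--Schwarz and Weyl differencing, the square of the last term is
\[ \lesssim X\sum_{v\ll X/D^2}\Big(D+\sum_{u\le D}\min\Big(D,\frac1{\|2\alpha uv\|}\Big)\Big). \]
Here $2uv\ll X/D$, so $D\ll X/(2uv)$. Lemma \ref{lin} therefore bounds this expression by $\lesssim X^2(1/Q+1/D)^{1/2}\ll X^2Q^{-1/6}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exp}]
Summing a geometric series in each residue class reduces \eqref{exp1} to Lemma \ref{lin}.

In \eqref{exp2} we may assume, by reflection and subtraction, that $\cJ=(0,y]$ with $y\le3X$. The classes with $(l,d)>1$ contribute $\lesssim X^{2/5}$, and we delete them from $\Phi$. By \eqref{L2} and Cauchy--Schwarz, the proper prime powers and the integers up to $X^{1/5}$ contribute $\lesssim X^{3/4}$ to $\sum\Lambda(n)|\Phi(n)|$. We may therefore replace $\vartheta$ by $\Lambda$ and apply Vaughan's identity with both parameters equal to $X^{1/5}$.

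After partial summation, the Type I sums are
\[ \lesssim\sum_{m\le X^{2/5}}\max_{y'\le3X}\Big|\sum_{n\le y'/m}\Phi(mn)e(\alpha mn)\Big|. \]
Since $(l,d)=1$, the congruence $mn\equiv l\bmod d$ confines $n$ to at most one class modulo $d$. Lemma \ref{lin} with $j=md\le X^{4/5}$ gives the bound $\lesssim XQ^{-1/2}$.

The Type II sums have the form
\[ \sum_{\substack{m\sim M,\ n\sim N\\ mn\le y}}a_mb_n\Phi(mn)e(\alpha mn),\qquad a_m,b_n\ll\ln X, \]
where $MN\le3X$ and, by symmetry, $X^{1/5}\le N\le M$. We factor each modulus as $d=d_1d_2$. If $N\le X^{2/5}$ we take $d_1,d_2\le X^{1/5-\varepsilon}$, and otherwise we take $d_1=d$ and $d_2=1$. In both cases $d_1\le N/Q$ and $Nd_1d_2^2\ll X/Q$.

Let $B$ be the contribution of the moduli with $d_1\sim D_1$, and let $D_2$ be the largest $d_2$ among them. Then
\begin{equation}\label{sizes}
D_1\le N/Q,\qquad ND_1D_2^2\ll X/Q.
\end{equation}
As $(d_1,d_2)=1$, we can write
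\[ B=\sum_{d_1\sim D_1}\sum_{\substack{l_1\in\mathcal{R}(d_1)\\(l_1,d_1)=1}}\sum_{m\sim M}a_m\sum_{\substack{n\sim N,\ mn\le y\\ mn\equiv l_1\bmod d_1}}b_n\Phi_{d_1,l_1}(mn)e(\alpha mn). \]
Here $\Phi_{d_1,l_1}$ is a combination of indicators of reduced classes in $\mathcal{R}(d_2)$, with $d_2\le D_2$ coprime to $d_1$ and with coefficients $\ll\tau(d_1d_2)^{O(1)}$.

We apply Cauchy--Schwarz in $(d_1,l_1,m)$ and expand the square, obtaining variables $n,n'$ and $d_2,d_2'$. The congruences force $n\equiv n'\bmod d_1$. They also confine $m$, which runs over an interval, to at most one class modulo $d_1d_3$, where $d_3=[d_2,d_2']$. By \eqref{sizes}, this class contains $\ll X/(Nd_1d_3)$ values of $m$. Thus
\begin{multline*}
|B|^2\lesssim MD_1\sum_{d_1\sim D_1}\sum_{d_3\le D_2^2}\tau(d_1d_3)^{O(1)}\\
\times\sum_{\substack{n,n'\sim N\\ n\equiv n'\bmod d_1}}\min\Big(\frac X{Nd_1d_3},\frac1{\|\alpha d_1d_3(n-n')\|}\Big).
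\end{multline*}
The terms $n=n'$ give $\lesssim MD_1X\ll X^2/Q$. In the other terms write $|n-n'|=d_1g$ and $j=gd_3$. Each $g$ arises from $O(N)$ pairs, and
\[ j\le ND_2^2/D_1,\qquad X/(Nd_1d_3)\le X/(d_1^2j). \]
By \eqref{sizes} and Lemma \ref{quad}, these terms give $\lesssim MN\cdot XQ^{-1/24}$. Hence $B\lesssim XQ^{-1/48}$, and \eqref{exp2} follows.
\end{proof}

\section{Prime patterns in several translates}\label{Spat}

All the results of the introduction come from one general statement, in which tuples are chosen successively.

For $k\ge2$, Maynard's variational constant is
\[ M_k=\sup_F\sum_{i=1}^k\beta_i(F),\qquad\beta_i(F)=\int\Big(\int F(u)\,du_i\Big)^2\prod_{j\ne i}du_j. \]
The supremum is over real $F$ with $\int F^2=1$ supported on $\{u_i\ge0,\ \sum u_i\le1\}$. We have $M_k\le k$ by Cauchy--Schwarz, and $M_k\ge\ln k-O(1)$ by \cite[Theorem 23]{Poly}. For $m\ge2$, let $k(m)$ be the least $k$ with $M_k>5(m-1)$. Then
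\begin{equation}\label{km}
5(m-1)<k(m)\ll e^{5m}.
\end{equation}

\begin{dfn}
Let $\cH$ be a finite set of integers and let $r\ge1$. A \emph{strategy} with $r+1$ steps is a rule of the following kind. At step $j=1,\ldots,r+1$, given the sets $J_1,\ldots,J_{j-1}$, it names an integer $m_j\ge2$ and a set $I_j\subset\cH$ with $|I_j|=k(m_j)$. The set $J_j$ may then be any subset of $I_j$ with $m_j$ elements. A sequence $(J_1,\ldots,J_{r+1})$ obtained in this way is an \emph{outcome}.
\end{dfn}

By a \emph{string} we mean a finite set of integers of one sign whose absolute values are consecutive primes. The size of the exceptional set is governed by a parameter $Q$ satisfying
\begin{equation}\label{BV}
\sum_{d\le X^{2/5}}E(d)\le XQ^{-4},\qquad E(d)=\sup_{l,\cJ}\Big|\sum_{\substack{n\in\cJ\\ n\equiv l\bmod d}}\vartheta(n)-\frac{\1_{(l,d)=1}|\cJ|}{\varphi(d)}\Big|,
\end{equation}
where $\cJ$ runs over the subintervals of $[-3X,3X]$.

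\begin{thm}\label{Main}
Fix $H,r\ge1$, a set of integers $\cH\subset[1,H]$ and a strategy with $r+1$ steps. There is $\eta>0$ for which the following holds.

Let $2\le Q\le X^\eta$ satisfy \eqref{BV}, and let $\cI\subset[-X,X]$ be an interval of length at least $X/10$. Put $t_{r+1}=0$, and consider the $t\in\Z^r\cap[-X,X]^r$ such that
\begin{equation}\label{adm}
\cH+\{t_1,\ldots,t_{r+1}\}\quad\text{is admissible.}
\end{equation}
For all but $\lesssim X^rQ^{-1/48}$ of them, there are $n\in\cI$ and an outcome $(J_1,\ldots,J_{r+1})$ such that $n+t_j+J_j$ is a string for every $j$.
\end{thm}

Put $K=|\cH|$ and $\kappa=(r+1)K$. In the proof we first choose small constants $\varepsilon,\gamma>0$ depending only on the strategy, then a large integer $s$, and then a small $\eta>0$ with
\begin{equation}\label{eta}
29s(r+1)\eta\le\varepsilon.
\end{equation}
We write
\[ z=X^\eta,\qquad\Pi=\prod_{p\le z}p,\qquad V=\prod_{p\le z}\Big(1-\frac1p\Big). \]

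\subsection{Arithmetic lemmas}

For a periodic function $\Phi$ on $\Z$, let $\E\Phi$ be its mean over a period. Let $\E_h\Phi$ be its mean over those $n$ in a period for which $n+h$ is coprime to the period. Neither mean depends on the choice of period, and both factor over functions with coprime periods. Note that $\E_h\1_{n\equiv l\bmod d}=\1_{(l+h,d)=1}/\varphi(d)$.

Our model for the primes is Heath-Brown's approximant \cite{HB}, restricted to small primes and normalized. With $c_g$ the Ramanujan sum, put
\[ G=\sum_{\substack{g\mid\Pi\\ g\le z^{10s}}}\frac1{\varphi(g)},\qquad\sigma(n)=\frac1G\sum_{\substack{g\mid\Pi\\ g\le z^{10s}}}\frac{\mu(g)}{\varphi(g)}c_g(n). \]
Clearly $\sigma(n)=1$ when $(n,\Pi)=1$.

\begin{lem}\label{sigma}
We have $1-O(e^{-10s})\le GV\le1$ with an absolute implied constant. For large $s$, one has $\sigma(n)=\sum_{d\mid(n,\Pi)}\lambda_d$, where $|\lambda_d|\le2$ and $\lambda_d=0$ for $d>z^{10s}$. Moreover, if $d\le z^{10s}$ has no prime factor exceeding $z$, then for all $l$ and $h$,
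\begin{equation}\label{match}
G\,\E\big(\1_{n\equiv l\bmod d}\,\sigma(n+h)\big)=\E_h\1_{n\equiv l\bmod d}.
\end{equation}
\end{lem}

\begin{proof}
Since $V^{-1}=\sum_{g\mid\Pi}1/\varphi(g)$, Rankin's trick gives
\[ 0\le V^{-1}-G\le e^{-10s}\prod_{p\le z}\Big(1+\frac{p^{1/\ln z}}{p-1}\Big)\ll e^{-10s}V^{-1}. \]
The identity $c_g(n)=\sum_{d\mid(g,n)}d\mu(g/d)$ gives
\[ \lambda_d=\frac{\mu(d)d}{G\varphi(d)}\sum_{\substack{g\mid\Pi/d\\ g\le z^{10s}/d}}\frac1{\varphi(g)},\qquad|\lambda_d|\le\frac1{GV}\le2. \]
Finally, the mean of $c_g(n+h)$ over $n\equiv l\bmod d$ is $\1_{g\mid d}\,c_g(l+h)$. So the left-hand side of \eqref{match} equals
\[ \frac1d\prod_{p\mid d}\Big(1-\frac{c_p(l+h)}{p-1}\Big)=\frac{\1_{(l+h,d)=1}}{\varphi(d)}.\qedhere \]
\end{proof}

For the pre-sieve we take a Brun--Hooley sieve \cite{FH}. Divide the primes up to $z$ into the blocks
\[ \mathcal{P}_0=\{p\le2\kappa\},\qquad\mathcal{P}_b=\{p>2\kappa:z^{2^{-b}}<p\le z^{2^{1-b}}\}\quad(b\ge1). \]
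Let $P(n)=\prod_{h\in\cH}(n+h)$, and let $\Pi_b$ be the product of the primes in $\mathcal{P}_b$. Writing $\omega(d)$ for the number of prime factors of $d$, define
\[ \nu_0(n)=\1_{(P(n),\Pi_0)=1},\qquad\nu_b(n)=\sum_{\substack{d\mid(P(n),\Pi_b)\\ \omega(d)\le2sb}}\mu(d)\quad(b\ge1). \]
Suppose that $b\ge1$ and that exactly $v$ primes of $\mathcal{P}_b$ divide $P(n)$. Then $\nu_b(n)=1$ if $v=0$, and $\nu_b(n)=\binom{v-1}{2sb}$ otherwise. In particular $0\le\nu_b(n)\le2^v$, and $\nu_b(n)=0$ for $1\le v\le2sb$. Put
\[ \nu(n)=\prod_{b\ge0}\nu_b(n),\qquad\rho(n)=\nu(n)\sum_{h\in\cH}(1-\sigma(n+h))^2. \]
Both functions are non-negative. Since $\sum_{b\ge1}2sb\,2^{1-b}=8s$, they are divisor sums of level $z^{9s}$ and $z^{29s}$ respectively.

\begin{lem}\label{pre}
Let $t$ satisfy \eqref{adm}, and let $V_t$ be the density of the integers $n$ for which $\prod_{j=1}^{r+1}P(n+t_j)$ is coprime to $\Pi$. Then $V_t\gg(\ln X)^{-\kappa}$, and for $1\le i\le r+1$,
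\[ \E\prod_j\nu(n+t_j)\ge V_t,\qquad\E\Big(\rho(n+t_i)\prod_{j\ne i}\nu(n+t_j)\Big)\ll4^{-s}V_t. \]
The implied constants depend only on $K$ and $r$.
\end{lem}

\begin{proof}
The local factor of $V_t$ at $p$ is at least $\max(1/p,1-\kappa/p)$, which gives the lower bound for $V_t$. The next inequality holds because $\nu\ge0$, with $\nu(n)=1$ when $(P(n),\Pi)=1$.

For the last bound, choose $n$ uniformly modulo $\Pi$. Let $\Omega_b$ count the primes of $\mathcal{P}_b$ dividing $\prod_jP(n+t_j)$, and put $\Omega=\sum_b\Omega_b$. The $\Omega_b$ are independent, and $V_t=\prod_b\E\1_{\Omega_b=0}$. Set
\[ U_0=\1_{\Omega_0=0},\qquad U_b=\1_{\Omega_b=0}+2^{(r+3)\Omega_b}\1_{\Omega_b>2sb}\quad(b\ge1). \]
If $1\le\Omega_b\le2sb$, then some $\nu_b(n+t_j)$ vanishes. Hence $4^{\Omega_b}\prod_j\nu_b(n+t_j)\le U_b$ for all $b$. By Lemma \ref{sigma}, $(1-\sigma(n+t_i+h))^2\le9\cdot4^\Omega\1_{\Omega>0}$ for $h\in\cH$. Therefore
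\begin{equation}\label{Ub}
\rho(n+t_i)\prod_{j\ne i}\nu(n+t_j)\le9K\Big(\prod_bU_b-\1_{\Omega=0}\Big).
\end{equation}
For $b\ge1$ we have $\sum_{p\in\mathcal{P}_b}1/p\ll1$. It follows that $\E\1_{\Omega_b=0}\gg1$ and
\[ \E\big(2^{(r+3)\Omega_b}\1_{\Omega_b>2sb}\big)\le4^{-sb}\prod_{p\in\mathcal{P}_b}\Big(1+\frac{2^{r+4}\kappa}p\Big)\ll4^{-sb}. \]
Thus $\E\prod_bU_b=V_t(1+O(4^{-s}))$, and it remains to take means in \eqref{Ub}.
\end{proof}

The primes above $z$ are handled by Maynard--Tao weights. For distinct integers $h_1,\ldots,h_k\in[1,H]$ forming a set $I$, and a smooth compactly supported $f:\mathbb{R}^k\to\mathbb{R}$, put
\[ w_{f,I}(n)=\Bigg(\sum_{\substack{d_i\mid n+h_i\\(d_i,\Pi)=1}}\mu(d_1)\cdots\mu(d_k)\,f\Big(\frac{\ln d_1}{\ln X},\ldots,\frac{\ln d_k}{\ln X}\Big)\Bigg)^2. \]
As $z>H$, a prime above $z$ divides at most one of the $n+h_i$. So $w_{f,I}$ is a divisor sum whose moduli are coprime to $\Pi$. The next lemma is the calculation of \cite{Poly}, which we repeat because our $z$ is much larger.

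\begin{lem}\label{MT}
Fix $k\ge2$ and $f$, and put $B=V\ln X$. As $z\to\infty$ and $\ln z/\ln X\to0$,
\begin{align*}
B^k\,\E w_{f,I}&\to\int_{[0,\infty)^k}(\partial_1\cdots\partial_kf(u))^2\,du,\\
B^{k-1}\,\E_{h_k}w_{f,I}&\to\int_{[0,\infty)^{k-1}}(\partial_1\cdots\partial_{k-1}f(u,0))^2\,du.
\end{align*}
The analogous formula holds for each $\E_{h_i}$.
\end{lem}

\begin{proof}
By Fourier inversion there is a Schwartz function $\phi$ with
\begin{equation}\label{four}
f(u)=\int_{\mathbb{R}^k}\phi(\xi)\exp\Big(-\sum_j(1+i\xi_j)u_j\Big)d\xi.
\end{equation}
Write $x_j=(1+i\xi_j)/\ln X$ and $x_j'=(1+i\xi_j')/\ln X$. Expanding the square gives $\E w_{f,I}=\iint\phi(\xi)\phi(\xi')\mathcal{K}\,d\xi\,d\xi'$, where
\begin{align*}
\mathcal{K}&=\prod_{p>z}\Big(1-\frac1p\sum_{j=1}^k\big(p^{-x_j}+p^{-x_j'}-p^{-x_j-x_j'}\big)\Big)\\
&=(1+O(1/z))\prod_{j=1}^k\frac{\zeta_z(1+x_j+x_j')}{\zeta_z(1+x_j)\zeta_z(1+x_j')}
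\end{align*}
and $\zeta_z(1+x)=\zeta(1+x)\prod_{p\le z}(1-p^{-1-x})$.

For $\operatorname{Re}x>0$ we have $\sum_{p\le z}|p^{-x}-1|/p\ll|x|\ln z$. Hence $\zeta_z(1+x)=(1+o(1))V/x$ when $|x|\ln z=o(1)$. In particular $|\zeta_z(1+x)|^{\pm1}\le\zeta_z(1+1/\ln X)\ll B$ whenever $\operatorname{Re}x\ge1/\ln X$, so $\mathcal{K}\ll B^{3k}$.

Now $B\asymp\ln X/\ln z\to\infty$. By the rapid decay of $\phi$, the region $\max(|\xi|,|\xi'|)>B^{1/2}$ contributes $o(B^{-k})$. In the remaining region,
\[ \mathcal{K}=(1+o(1))B^{-k}\prod_{j=1}^k\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}. \]
The integral of the last product against $\phi(\xi)\phi(\xi')$ over $\mathbb{R}^{2k}$ is the first limit claimed. This is seen by differentiating \eqref{four}, squaring and integrating over $u$.

In $\E_{h_k}w_{f,I}$ only $d_k=1$ contributes. The same calculation then applies to $f(\cdot,0)$ with $1/(p-1)$ in place of $1/p$, a change which is absorbed by the factor $1+O(1/z)$.
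\end{proof}

\subsection{Analytic lemmas}

From now on $2\le Q\le z$ satisfies \eqref{BV}. For real functions $f,g$ we write $f\approx g$ if
\[ \sum_{|n|\le2X}(f(n)-g(n))^2\lesssim X\quad\text{and}\quad\sum_{n\in\cJ}(f(n)-g(n))e(\alpha n)\lesssim XQ^{-1/48}, \]
uniformly in $\alpha\in\mathbb{R}$ and in intervals $\cJ\subset[-2X,2X]$.

\begin{lem}\label{model}
Let $w$ be a divisor sum of level $X^{1/2-\varepsilon}$ whose moduli are coprime to $\Pi$. Then
\begin{equation}\label{mod1}
\nu w\approx(\E w)\,\nu.
\end{equation}
If every modulus of $w$ is a product of two integers not exceeding $X^{1/5-2\varepsilon}$, then for $1\le h\le H$,
\begin{equation}\label{mod2}
\vartheta(\cdot+h)\,\nu w\approx G\,(\E_hw)\,\sigma(\cdot+h)\,\nu.
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta$ be the difference of the two sides in either claim. Since $\E w,\E_hw,G\lesssim1$, the mean square condition follows from \eqref{L2}. Given $\alpha$, choose a reduced fraction $a/q$ with $q\le X/Q$ and $|\alpha-a/q|\le Q/(qX)$.

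If $q\ge Q$, then \eqref{minor} holds, and Theorem \ref{Exp} bounds each side separately. For the left-hand side of \eqref{mod2}, note that $\nu$ has level $X^\varepsilon$ by \eqref{eta}. Its modulus can therefore be attached to one of the two factors of a modulus of $w$.

Let $q<Q$. Then $q(1+X|\alpha-a/q|)\ll Q$, so by partial summation it suffices to prove
\begin{equation}\label{major}
\sum_{n\in\cJ}\iota(n)\Delta(n)\lesssim XQ^{-2}
\end{equation}
for every interval $\cJ\subset[-2X,2X]$ and every indicator $\iota$ of a residue class modulo $q$. For a divisor sum $\Phi$ of level $X^{1/2}$, counting in residue classes gives
\begin{equation}\label{count}
\sum_{n\in\cJ}\iota(n)\Phi(n)-|\cJ|\,\E(\iota\Phi)\lesssim X^{1/2}.
\end{equation}
As $q\le z$, the functions $\iota\nu$ and $w$ have coprime periods. Thus $\E(\iota\nu w)=\E(\iota\nu)\E w$, which proves \eqref{major} for \eqref{mod1}.

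In \eqref{mod2}, every modulus $d$ of $\nu w$ has $[d,q]\le X^{2/5}$, and a given value of $[d,q]$ arises from at most $\tau([d,q])$ moduli. Hence
\[ \sum_{n\in\cJ}\vartheta(n+h)(\iota\nu w)(n)-|\cJ|\,\E_h(\iota\nu w)\ll\sum_{d\le X^{2/5}}\tau(d)^{O(1)}E(d)\lesssim XQ^{-2}. \]
The last step uses Cauchy--Schwarz, the trivial bound $E(d)\lesssim X/d$ and \eqref{BV}. The function $\iota\nu$ is a combination of indicators of classes to moduli at most $z^{9s+1}$ with no prime factor above $z$. So \eqref{match} gives
\[ \E_h(\iota\nu w)=(\E_hw)\,\E_h(\iota\nu)=G\,(\E_hw)\,\E\big(\iota\,\sigma(\cdot+h)\,\nu\big). \]
Together with \eqref{count} for $\Phi=\sigma(\cdot+h)\nu$, this proves \eqref{major} for \eqref{mod2}.
\end{proof}

For real functions $f_1,\ldots,f_{r+1}$, put
\[ \langle f_1,\ldots,f_{r+1}\rangle_t=\sum_{n\in\cI}\prod_{j=1}^{r+1}f_j(n+t_j). \]

\begin{lem}\label{repl}
Suppose that $\sum_{|n|\le2X}f_j(n)^2\lesssim X$ for all $j$, and that $f_i\approx0$ for some $i$. Then
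\[ |\langle f_1,\ldots,f_{r+1}\rangle_t|\le X(\ln X)^{-\kappa-1} \]
for all but $\lesssim X^rQ^{-1/48}$ vectors $t\in\Z^r\cap[-X,X]^r$.
\end{lem}

\begin{proof}
We may set $f_1,\ldots,f_r$ equal to zero outside $[-2X,2X]$, and $f_{r+1}$ equal to zero outside $\cI$. Put $A_j(u)=\sum_nf_j(n)f_j(n+u)$. Expanding the square gives
\[ \sum_{t\in\Z^r}\langle f_1,\ldots,f_{r+1}\rangle_t^2=\sum_{|u|\le4X}\prod_{j=1}^{r+1}A_j(u). \]
For $j\ne i$ we use $A_j(u)\lesssim X$. By Parseval's identity,
\[ \sum_uA_i(u)^2=\int_0^1\Big|\sum_nf_i(n)e(\alpha n)\Big|^4d\alpha\lesssim X^3Q^{-1/24}, \]
whence $\sum_u|A_i(u)|\lesssim X^2Q^{-1/48}$. The sum over $t$ is therefore $\lesssim X^{r+2}Q^{-1/48}$, and the lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

We first construct the function used in a single step.

\begin{lem}[Minorant for strings]\label{minorant}
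There are $\varepsilon,\gamma>0$, depending only on the strategy, such that the following holds when $s$ is large enough and $\eta$ is small enough in terms of $s$. For every pair $(m,I)$ that the strategy can name, there are functions $W_I\ge0$, $\Psi_I$ and $\Psi_I^\sharp$ on $\Z\cap[-2X,2X]$ with
\begin{gather}
W_I\approx\nu,\qquad\Psi_I\approx\Psi_I^\sharp,\label{P1}\\
\Psi_I(n)\le KW_I(n)\sum_{J\subset I,\ |J|=m}\1_{n+J\text{ is a string}},\label{P2}\\
\Psi_I^\sharp(n)\ge\gamma\nu(n)-(K/\gamma)\rho(n).\label{P3}
\end{gather}
\end{lem}

\begin{proof}
Let $k=k(m)$ and $I=\{h_1,\ldots,h_k\}$. The forms $\beta_i$ are continuous on $L^2$ of the simplex, and a dilation by a factor $c$ multiplies $\beta_i(F)/\int F^2$ by $c$. Since $M_k>5(m-1)$, for small $\varepsilon,\gamma>0$ there is a smooth $F$, compactly supported in $\{u_i>0,\ \sum u_i<1/5-2\varepsilon\}$, such that
\[ \int F^2=1,\qquad\sum_{i=1}^k\beta_i(F)\ge m-1+3\gamma. \]
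Only finitely many $m$ occur, so one choice of $\varepsilon<1/100$ and $\gamma$ serves for all. Note that $\beta_i(F)\le1/5$ by Cauchy--Schwarz.

Let $f$ be a smooth compactly supported function on $\mathbb{R}^k$ which on $[0,\infty)^k$ equals $\int_{u_1}^\infty\cdots\int_{u_k}^\infty F$. Let $f_0$ be smooth and supported in $[-1/20,1/20]$, with $f_0(0)=1$. Put $w=w_{f,I}$ and $w_h=w_{f_0,\{h\}}$, and let $I'$ be the set of integers in $[1,H]\setminus I$. Define $W_I=\nu w/\E w$ and
\[ \Psi_I(n)=\1_{|n|>X^{1/2}}W_I(n)\Bigg(\sum_{i=1}^k\frac{\vartheta(n+h_i)}{\ln3X}-(m-1)-k\sum_{h\in I'}w_h(n)\Bigg). \]
The last sum serves to make the primes consecutive, as in \cite{May2}. Lemma \ref{MT} shows that $\E w\asymp B^{-k}$ for small $\eta$, so $W_I$ is well defined and $1/\E w\lesssim1$.

Let $|n|>X^{1/2}$. The bracket is at most $k\le K$, and $w_h(n)=1$ when $|n+h|$ is prime. So if the bracket is positive, then $|n+h|$ is prime for at least $m$ elements $h\in I$ and for no $h\in I'$. The first $m$ such elements form a set $J$ for which $n+J$ is a string. This proves \eqref{P2}.

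Each modulus of $w$ is the least common multiple of two integers at most $X^{1/5-2\varepsilon}$, and $ww_h$ has level $X^{1/2-4\varepsilon}$. Thus Lemma \ref{model} applies to every term of $\Psi_I$. By \eqref{L2}, the condition $|n|>X^{1/2}$ changes the exponential sums by $\lesssim X^{3/4}$. We obtain \eqref{P1} with
\[ \Psi_I^\sharp(n)=\nu(n)\Bigg(\sum_{i=1}^ka_i\sigma(n+h_i)-(m-1)-k\sum_{h\in I'}b_h\Bigg), \]
where
\[ a_i=\frac{G\,\E_{h_i}w}{(\ln3X)\,\E w},\qquad b_h=\frac{\E(ww_h)}{\E w}. \]

We apply Lemma \ref{MT} to $f$ and, in dimension $k+1$, to $f\otimes f_0$. In the limit considered there, it gives $a_i=GV(\beta_i(F)+o(1))$ and $b_h\ll1/B=o(1)$. By Lemma \ref{sigma}, for large $s$, small $\eta$ and large $X$ we therefore have
\[ 0\le a_i\le1,\qquad\sum_ia_i-(m-1)-k\sum_{h\in I'}b_h\ge2\gamma. \]
Finally, the inequality $|x|\le\gamma/K+(K/\gamma)x^2$ gives
\[ \sum_ia_i\sigma(n+h_i)\ge\sum_ia_i-\gamma-\frac K\gamma\sum_{h\in\cH}(1-\sigma(n+h))^2, \]
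and \eqref{P3} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For a partial outcome $(J_1,\ldots,J_j)$, with the sets $I_1,\ldots,I_j$ named by the strategy, put
\[ g_i(n)=W_{I_i}(n)\1_{n+J_i\text{ is a string}}\qquad(1\le i\le j). \]
For $0\le j\le r+1$, define
\[ S_j(t)=\sum_{(J_1,\ldots,J_j)}\langle g_1,\ldots,g_j,\nu,\ldots,\nu\rangle_t, \]
the sum being over all partial outcomes of length $j$. It suffices to show that $S_{r+1}(t)>0$.

Below we use Lemma \ref{repl} a bounded number of times. The functions involved do not depend on $t$, and they satisfy its mean square condition by \eqref{L2}, \eqref{P1} and $0\le g_i\le W_{I_i}$. We discard the resulting $\lesssim X^rQ^{-1/48}$ exceptional vectors. For any other $t$ satisfying \eqref{adm}, each error is $o(XV_t)$ as $X\to\infty$, since $V_t\gg(\ln X)^{-\kappa}$.

By \eqref{eta}, the two products in Lemma \ref{pre} are divisor sums of level $X^\varepsilon$. That lemma and \eqref{count} with $q=1$ give
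\begin{equation}\label{start}
S_0(t)\ge\big(\tfrac1{10}-o(1)\big)XV_t,\qquad\langle\nu,\ldots,\nu,\rho,\nu,\ldots,\nu\rangle_t\ll4^{-s}XV_t,
\end{equation}
where $\rho$ may stand in any position.

Fix a partial outcome of length $j-1$, and let $I=I_j$. All the functions $g_i$, $\nu$ and $\rho$ are non-negative. Using \eqref{P2}, then \eqref{P1} with Lemma \ref{repl}, and then \eqref{P3}, we obtain
\begin{align*}
K\sum_{J_j}\langle g_1,\ldots,g_j,\nu,\ldots,\nu\rangle_t
&\ge\langle g_1,\ldots,g_{j-1},\Psi_I,\nu,\ldots,\nu\rangle_t\\
&=\langle g_1,\ldots,g_{j-1},\Psi_I^\sharp,\nu,\ldots,\nu\rangle_t+o(XV_t)\\
&\ge\gamma\langle g_1,\ldots,g_{j-1},\nu,\nu,\ldots,\nu\rangle_t\\
&\quad-\frac K\gamma\langle g_1,\ldots,g_{j-1},\rho,\nu,\ldots,\nu\rangle_t+o(XV_t).
\end{align*}
In the term containing $\rho$ we bound each $g_i$ by $W_{I_i}$. We then replace the $W_{I_i}$ by $\nu$ one at a time, again by \eqref{P1} and Lemma \ref{repl}. By \eqref{start}, this term is $O(4^{-s}XV_t)$. Summing over the partial outcomes gives, for large $X$,
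\[ S_j(t)\ge\frac\gamma KS_{j-1}(t)-O(4^{-s}XV_t), \]
with an implied constant independent of $s$ and $\eta$. After $r+1$ steps,
\[ S_{r+1}(t)\ge\Big(\frac1{20}\Big(\frac\gamma K\Big)^{r+1}-O(4^{-s})\Big)XV_t. \]
We choose $s$ large enough for Lemma \ref{minorant} and for the bracket to be positive. We then choose $\eta$ as required by \eqref{eta} and Lemma \ref{minorant}.
\end{proof}

\section{Bounded gaps}\label{Sapp}

To apply Theorem \ref{Main} we need a value of $Q$, a set $\cH$ and a strategy. The first two are supplied by the following lemmas.

\begin{lem}\label{Q}
For every fixed $A'>0$, condition \eqref{BV} holds with $Q=(\ln X)^{A'}$. Under \eqref{Z}, it holds with $Q=X^{\delta'}$ for every sufficiently small fixed $\delta'>0$.
\end{lem}

\begin{proof}
The first claim is the Bombieri--Vinogradov theorem. For the second we follow its proof in \cite[Chapter 28]{Da}. Removing prime powers and passing to primitive characters gives
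\[ \sum_{d\le X^{2/5}}E(d)\lesssim X^{9/10}+\sum_{q\le X^{2/5}}\frac1{\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\max_{y\le3X}|\psi(y,\chi)-\1_{q=1}y|. \]
Let $Q_1=X^{(1-\theta_0)/2}$. As shown there, the conductors $q>Q_1$ contribute $\lesssim X/Q_1+X^{5/6}+X^{9/10}$. For $q\le Q_1$, each maximum is $\lesssim X^{\theta_0}$ by \eqref{Z} and the explicit formula \cite[Chapters 17 and 19]{Da}. The total is $\lesssim X^{(1+\theta_0)/2}+X^{9/10}$.
\end{proof}

\begin{lem}\label{tuple}
Given $K,r\ge1$, there is $H$ with the following property. For every admissible set $T$ with $|T|\le r+1$, there is a set $\cH$ of $K$ integers in $[1,H]$ such that $\cH+T$ is admissible. If $r=1$ and $K\ge15$, one may take $H=5K(\ln2K)^2$.
\end{lem}

\begin{proof}
Only the primes $p\le(r+1)K$ matter. Start with all integers in $[1,H]$ and treat these primes in turn. Let $T$ occupy $v_p<p$ classes modulo $p$. By averaging, some class modulo $p$ is missed by $h+T$ for a proportion at least $1-v_p/p$ of the remaining $h$, and we keep only these. At least $\lfloor H\rfloor\prod_{p\le(r+1)K}(1-v_p/p)$ integers survive. Each factor is at least $1/p$, which gives the first claim.

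For $r=1$, the product is at least
\[ \frac12\prod_{2<p\le2K}\Big(1-\frac2p\Big)\ge\prod_{p\le2K}\Big(1-\frac1p\Big)^2\ge\frac1{4(\ln2K)^2}. \]
The first inequality uses $\prod_{p>2}(1-(p-1)^{-2})\ge1/2$. The second uses $\prod_{p\le x}(1-1/p)\ge1/(2\ln x)$ for $x\ge30$, which follows from \cite[(3.27)]{RS}.
\end{proof}

\subsection{Prime tuples}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $m_{r+1}=m$, $m_j=k(m_{j+1})$ for $j=r,\ldots,1$, and $K=k(m_1)$. Let $H$ be given by Lemma \ref{tuple}. Each $t$ under consideration satisfies \eqref{adm} for some $\cH\subset[1,H]$ with $|\cH|=K$. There are finitely many such sets, so we may fix $\cH$.

We use the strategy $I_1=\cH$ and $I_{j+1}=J_j$. Every outcome has $J_1\supset\cdots\supset J_{r+1}$. Hence, if $n$ and the outcome are as in Theorem \ref{Main}, the $m$ integers $x\in n+J_{r+1}$ have the required property. By Lemma \ref{Q} we may take $Q=(\ln X)^{A'}$ with $A'$ as large as we please, which gives the stated exceptional set.

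For $r=1$, \eqref{km} gives $25<K=k(k(m))\le\exp(O(e^{5m}))$, and the bound for $H$ follows.
\end{proof}

\subsection{Consecutive Goldbach primes}

Here we use many copies of the side $N-p$, one for each subtuple, together with a single copy of the side $p$. The Ramsey step resembles the usual proof that the intersection of two $\Delta^*$-sets is a $\Delta^*$-set. See \cite{HW} for the link between such sets and prime gaps.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $k=k(m)$. By Ramsey's theorem there is $K$ such that, whenever the $m$-subsets of a $K$-set are coloured red or blue, some $k$-subset has all its $m$-subsets of one colour. Let $H$ be given by Lemma \ref{tuple} for two-element sets $T$, and put $r=\binom Kk$.

Fix an even residue class modulo $\prod_{p\le(r+1)K}p$. Let $\mathcal{E}$ be the set of $N\in(3X/4,X]$ in this class for which the conclusion fails. By Lemma \ref{tuple}, there is one set $\cH\subset[1,H]$ of size $K$ such that $\cH+\{0,-N\}$ is admissible for every $N$ in the class.

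We define a strategy with $m_j=m$ at every step. Let $I_1,\ldots,I_r$ be all the $k$-subsets of $\cH$. Given $J_1,\ldots,J_r$, colour an $m$-subset of $\cH$ red if it is one of the $J_j$, and blue otherwise. No $k$-subset is entirely blue, because $J_j\subset I_j$. So some $k$-subset is entirely red, and we take it as $I_{r+1}$. Every outcome then satisfies
\begin{equation}\label{repeat}
J_{r+1}=J_j\quad\text{for some }j\le r.
\end{equation}

Apply Theorem \ref{Main} with $\cI=[0.35X,0.45X]$, and consider
\[ t=(-N_1,\ldots,-N_r),\qquad N_1,\ldots,N_r\in\mathcal{E}. \]
This vector satisfies \eqref{adm}. Indeed, the $N_j$ are congruent modulo each prime $p\le(r+1)K$, and the set in \eqref{adm} is too small to cover all classes modulo a larger prime.

Suppose that $t$ is not exceptional. By \eqref{repeat}, there are $n\in\cI$, an index $j\le r$ and an $m$-set $J\subset[1,H]$ such that $n+J$ and $n-N_j+J$ are both strings. Then $n+J$ and $N_j-n-J$ are sets of consecutive primes, and both lie in $(N_j/3,2N_j/3)$. This contradicts $N_j\in\mathcal{E}$. All these vectors are therefore exceptional, so $|\mathcal{E}|^r\lesssim X^rQ^{-1/48}$, that is,
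\begin{equation}\label{final}
|\mathcal{E}|\lesssim XQ^{-1/(48r)}.
\end{equation}
We take $Q=(\ln X)^{A'}$ with $A'$ large and sum over the residue classes. Finally we apply the result at the scales $(3/4)^iX\ge X^{1/2}$, and count the remaining $N\le X^{1/2}$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We make the case $m=2$ of the last proof explicit. Roeling \cite{Ro} proves that $M_k\ge\ln k-0.307$ for $100\le k\le1.88\cdot10^9$. Since $\ln202>5.308$, this gives $k(2)\le202$. The Ramsey number $R(k,k)$ is at most $\binom{2k-2}{k-1}$ by \cite{ES}, so we may take
\[ K=\binom{402}{201}\le\frac{4^{201}}{\sqrt{201\pi}}<10^{120}. \]
Lemma \ref{tuple} now gives $H=5K(\ln2K)^2<5\cdot278^2\cdot10^{120}<10^{126}$.

If we use instead the bound $M_{5511}>6$ of \cite[Theorem 23]{Poly}, then $K\le4^{5510}$ and $H<10^{3330}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
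Each of the proofs above applies Theorem \ref{Main} to finitely many sets $\cH$ and strategies. By Lemma \ref{Q}, we may take $Q=X^{\delta'}$ in all of these applications, with $\delta'>0$ smaller than each corresponding $\eta$. Theorem \ref{Main} and \eqref{final} then give the power savings.
\end{proof}

\end{document}
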